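\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bch}{\mathbf{ch}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
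\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Multiplicative property for matrix factorizations]{Multiplicative property of localized Chern characters for matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct localized Chern characters for matrix factorizations of arbitrary potentials on Noetherian algebraic stacks. We prove that they are multiplicative for the tensor product, under which potentials add and supports intersect. The formula holds without denominators, and has an analogue for every motivic ring spectrum. For zero potentials we recover the Polishchuk--Vaintrob class and Oh's multiplicative property. As an application, we extend the functoriality of cosection-localized intersection homomorphisms to their whole domain.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

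\section{Introduction}
A complex of vector bundles on $Y$ which is exact off a closed subset $X$ has a Chern character supported on $X$. For bounded complexes this is due to Baum--Fulton--MacPherson \cite{BFM} and Iversen \cite{Iv}. Polishchuk--Vaintrob \cite{PV} constructed such a class $\ch^Y_X(E_\bullet)$, in the rational bivariant Chow group $A^*(X\hookrightarrow Y)$, for a $2$-periodic complex strictly exact off $X$. They conjectured the formula
\begin{align}\label{OhFormula}
\ch^Y_{X_1\cap X_2}(E^1_\bullet\ot E^2_\bullet)\ =\ \ch^{X_1}_{X_1\cap X_2}(E^2_\bullet|_{X_1})\circ\ch^Y_{X_1}(E^1_\bullet),
\end{align}
which Oh proved for Deligne--Mumford (DM) stacks of finite type over a field \cite[Theorem 1.1]{Oh}. An analogue for operators on $K$-groups of coherent sheaves is in \cite{OS}.

Many $2$-periodic complexes are tensor products of \emph{matrix factorizations} whose potentials cancel. The $\mathcal{H}om$ complex of two matrix factorizations is one example, and the Koszul complex of a sum of two cosections is another. Here the factors are not complexes, so \eqref{OhFormula} does not apply. In fact no definition of $\ch^Y_{X_1}(E^1_\bullet)$ in $A^*(X_1\hookrightarrow Y)$ can make it true, see Example \ref{ex:xy}. One needs a group which remembers the potential.

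Chern characters with values in the cohomology of monodromy-invariant vanishing cycles were constructed by Blanc--Robalo--To\"en--Vezzosi \cite{BRTV} for regular schemes and by P\u{a}durariu--Toda \cite{PT} for smooth complex quotient stacks. Pippi \cite{Pi} treats potentials with values in a line bundle. The results closest to ours are Shoemaker's. On smooth quasi-projective complex varieties, he defines a topological Chern character and shows that it respects external products \cite{Sh1}. When the critical locus is compact, he localizes it and proves a product formula for opposite potentials \cite{Sh2}.

Our aim is an algebraic product formula for all potentials and all supports. We assume no smoothness, no properness and no base field, and we allow Artin stacks and integral coefficients.

\subsection*{Matrix factorizations on a stack}
A \emph{stack} will be a Noetherian algebraic stack. Let $L$ be a line bundle on a stack $Y$ and $w$ be a section of $L$, with zero locus $Z(w)$. A \emph{matrix factorization} $E_\bullet$ of $w$ consists of vector bundles $E_\pm$ and maps
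$$
d_-\colon E_-\longrightarrow E_+,\qquad d_+\colon E_+\longrightarrow E_-\ot L
$$
whose two compositions are multiplication by $w$. We call it \emph{strictly exact off} a closed substack $X$ if its fibre at each geometric point of $Z(w)-X$ is an exact complex. A \emph{$2$-periodic complex} is a matrix factorization with $L=\cO_Y$ and $w=0$. In that case strict exactness has the same meaning as in \cite{PV,Oh}, by \eqref{normal} below.

If $E^i_\bullet$ is a matrix factorization of $w_i\in\Gamma(Y,L)$ for $i=1,2$, the Leibniz rule gives a matrix factorization $E^1_\bullet\ot E^2_\bullet$ of $w_1+w_2$, with even and odd parts
$$
(E^1_+\ot E^2_+)\oplus(E^1_-\ot E^2_-\ot L),\qquad (E^1_-\ot E^2_+)\oplus(E^1_+\ot E^2_-).
$$
If $E^i_\bullet$ is strictly exact off $X_i$, its fibres outside $X_i$ are contractible. Hence the tensor product is strictly exact off $X_1\cap X_2$.

Let $\EE$ be a commutative ring in the stable motivic homotopy category of $\ZZ$. Examples are motivic cohomology $H\ZZ$ \cite{Sp}, its rationalization $H\QQ$, homotopy $K$-theory $KGL$ and cobordism $MGL$. We write $\EE_X(Y)$ for the bigraded $\EE$-cohomology with supports in $X$. In Section \ref{coh} we construct bigraded groups $\EE_X(Y,w)$ with pullbacks and associative products
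\begin{align}\label{product}
\EE_{X_1}(Y,w_1)\ot\EE_{X_2}(Y,w_2)\ \longrightarrow\ \EE_{X_1\cap X_2}(Y,w_1+w_2).
\end{align}
For $L=\cO_Y$ we also construct a multiplicative map
$$
\rho\ :\ \EE_X(Y,0)\ \longrightarrow\ \EE_X(Y).
$$
These definitions do not involve matrix factorizations. For instance, in the four examples above there is an exact sequence, with $Z=Z(w)$,
$$
\EE^{a-2,b-1}(Z)\longrightarrow\EE^{a,b}_Z(Y)\longrightarrow\EE^{a,b}_Y(Y,w)\longrightarrow\EE^{a-1,b-1}(Z).
$$
We put $H_X(Y,w):=\prod_{p\geq0}(H\QQ)^{2p,p}_X(Y,w)$.

An assignment of a class to each $(Y,X,L,w,E_\bullet)$, with $E_\bullet$ strictly exact off $X$, is called \emph{natural} if it is compatible with isomorphisms of these data, with pullbacks and with enlarging $X$.

\subsection*{Multiplicative property}
Our main result is the following.

\begin{Thm}\label{main}
There is a unique natural assignment $E_\bullet\mapsto\bch^Y_X(E_\bullet)\in H_X(Y,w)$ such that $\rho\,\bch^Y_Y(E_\bullet)=\ch(E_+)-\ch(E_-)$ for $2$-periodic complexes. It is additive in short exact sequences. If $E^i_\bullet$ is a matrix factorization of $w_i\in\Gamma(Y,L)$ strictly exact off $X_i$, then
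$$
\bch^Y_{X_1\cap X_2}(E^1_\bullet\ot E^2_\bullet)\ =\ \bch^Y_{X_1}(E^1_\bullet)\cdot\bch^Y_{X_2}(E^2_\bullet)
$$
in $H_{X_1\cap X_2}(Y,w_1+w_2)$.
\end{Thm}

We prove a stronger statement, which needs no denominators. A \emph{characteristic class} $\tau$ assigns to each $\ZZ/2$-graded bundle $V=(V_+,V_-)$ on a stack $Y$ a class $\tau(V)\in\EE(Y)$ of a fixed bidegree, compatibly with isomorphisms and pullbacks. We call $\tau$ \emph{reduced} if $\tau(V)=0$ whenever $V_+\cong V_-$. Only reduced classes can be localized, since such a $V$ underlies a $2$-periodic complex which is strictly exact everywhere.

\begin{Thm}\label{general}
Let $\tau$ be a reduced characteristic class with values in $\EE$.
\begin{enumerate}
\item There is a unique natural assignment $E_\bullet\mapsto\btau^Y_X(E_\bullet)\in\EE_X(Y,w)$ such that $\rho\,\btau^Y_Y(E_\bullet)=\tau(E_+,E_-)$ for $2$-periodic complexes.
\item If $\tau$ is additive in direct sums, then $\btau^Y_X$ is additive in short exact sequences of matrix factorizations strictly exact off $X$.
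\item Let $E^i_\bullet$ be as in Theorem \ref{main}. Suppose that $\alpha_k,\beta_k$ are finitely many reduced classes such that
$$
\tau(V^1\ot V^2)\ =\ \sum\nolimits_k\alpha_k(V^1)\cdot\beta_k(V^2)
$$
for all graded bundles $V^i$ with the same ranks as $E^i_\bullet$. Then
$$
\btau^Y_{X_1\cap X_2}(E^1_\bullet\ot E^2_\bullet)\ =\ \sum\nolimits_k(\boldsymbol{\alpha}_k)^Y_{X_1}(E^1_\bullet)\cdot(\boldsymbol{\beta}_k)^Y_{X_2}(E^2_\bullet).
$$
\end{enumerate}
\end{Thm}

Theorem \ref{main} is the case $\tau=\ch_n(V_+)-\ch_n(V_-)$, $n\geq 0$. We can also take $\tau=s_n(V_+)-s_n(V_-)$, where $s_n$ is the $n$-th power sum of the Chern roots, or $\tau=[V_+]-[V_-]$. Let $K_0(Y,w)_X$ be the group generated by matrix factorizations of $w$ strictly exact off $X$, modulo short exact sequences.

\begin{Cor}\label{integral}
The class $n!\,\bch_n$ has a natural additive lift $\mathbf{s}_n$ to the integral group $(H\ZZ)^{2n,n}_X(Y,w)$. With supports in $X_1\cap X_2$ it satisfies
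$$
\mathbf{s}_n(E^1_\bullet\ot E^2_\bullet)\ =\ \sum_{p=0}^n\binom{n}{p}\,\mathbf{s}_p(E^1_\bullet)\cdot\mathbf{s}_{n-p}(E^2_\bullet).
$$
Moreover, summing over $w\in\Gamma(Y,L)$, we have ring homomorphisms from $\bigoplus_wK_0(Y,w)_X$ to $\bigoplus_wH_X(Y,w)$ and to $\bigoplus_wKGL^{0,0}_X(Y,w)$.
\end{Cor}

The next theorem returns to Chow groups.

\begin{Thm}\label{comparison}
Let $Y$ be a finite type DM stack over a field with a proper covering by a scheme, and let $L=\cO_Y$.
\begin{enumerate}
\item For a $2$-periodic complex $E_\bullet$ strictly exact off $X$, the cap product with $\rho\,\bch^Y_X(E_\bullet)$ is the Polishchuk--Vaintrob class $\ch^Y_X(E_\bullet)$.
\item Let $E^1_\bullet$ and $E^2_\bullet$ be matrix factorizations of $w$ and $-w$. If $E^2_\bullet$ is strictly exact off $X\subset Z:=Z(w)$, then in $A^*(X\hookrightarrow Y)$ we have
$$
\ch^Y_X(E^1_\bullet\ot E^2_\bullet)\ =\ \ch^Z_X(E^2_\bullet|_Z)\circ\ch^Y_Z\big(E^1_-\xrightarrow{d_-}E^1_+\big).
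$$
\end{enumerate}
\end{Thm}

Since $\rho$ is multiplicative, \eqref{OhFormula} follows from the case $w_1=w_2=0$ of Theorem \ref{main}. Our proofs do not use \eqref{OhFormula}. Already for zero potentials, Corollary \ref{integral} lifts it to an identity in integral motivic cohomology with supports, valid on Artin stacks and in mixed characteristic.

\subsection*{Functoriality of cosection-localized intersection homomorphisms}
Let $M$ be a DM stack as in Theorem \ref{comparison} and $F$ be a vector bundle on $M$. A cosection $\sigma\colon F\to\cO_M$ defines a function $w_\sigma$ on $F$ and Kiem--Li's homomorphism \cite{KL}
$$
0^!_{F,\sigma}\ :\ A_*(Z(w_\sigma))\ \longrightarrow\ A_*(Z(\sigma)).
$$
Here Chow groups have rational coefficients. For $(F,\sigma)=(F_1\oplus F_2,\sigma_1\oplus\sigma_2)$, Oh showed that $0^!_{F,\sigma}=0^!_{F_1,\sigma_1}\circ0^!_{F_2,\sigma_2}$ on cycles in $Z(w_{\sigma_1})\times_MZ(w_{\sigma_2})$. He asked whether the right-hand side has a meaning on the larger space $Z(w_{\sigma_1}+w_{\sigma_2})$ \cite[Section 1]{Oh}. The product \eqref{product} provides one.

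\begin{Thm}\label{cosection}
There are classes $e(F,\sigma)\in H_{Z(\sigma)}(F,w_\sigma)$ such that $0^!_{F,\sigma}$ is the cap product with $\rho\big(e(F,\sigma)|_{Z(w_\sigma)}\big)$ and
$$
e(F_1\oplus F_2,\sigma_1\oplus\sigma_2)\ =\ pr_1^*e(F_1,\sigma_1)\cdot pr_2^*e(F_2,\sigma_2).
$$
Thus this product computes $0^!_{F_1\oplus F_2,\sigma_1\oplus\sigma_2}$ on all of $A_*(Z(w_{\sigma_1}+w_{\sigma_2}))$. On cycles in $Z(w_{\sigma_1})\times_MZ(w_{\sigma_2})$ it acts as $0^!_{F_1,\sigma_1}\circ0^!_{F_2,\sigma_2}$.
\end{Thm}

\subsection*{Plan}
Section \ref{coh} constructs the groups $\EE_X(Y,w)$ and their product. Section \ref{proof} proves Theorem \ref{general}. The main observation is that the potential of the universal matrix factorization is smooth wherever that factorization is strictly exact. So supports are automatic in the universal case, and identities can be checked on the underlying bundles. Section \ref{chow} proves Theorem \ref{comparison} and Section \ref{app} proves Theorem \ref{cosection}.

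\section{Cohomology with a potential}\label{coh}

\subsection{Review of motivic spectra}
Let $\SH(Y)$ be the stable motivic homotopy category, with unit $\un$. We refer to \cite{CD} for schemes and to \cite[Appendix A]{Kh} for stacks, where it is defined as the limit over all smooth charts. We often omit pullbacks from the notation.

For a closed immersion $i\colon W\hookrightarrow Y$ with open complement $j$, put $\un_W:=i_*\un$ and $\Gamma_W:=i_*i^!$. An object $C$ is \emph{supported on} $W$ if $j^*C=0$. We use the following standard facts.
\begin{itemize}
\item[(S1)] There are exact triangles $j_!j^*A\to A\to\un_W\ot A$ and $\Gamma_WA\to A\to j_*j^*A$. If $C$ is supported on $W$, each map $C\to A$ factors uniquely through $\Gamma_WA$. The object $\un_W$ commutes with all pullbacks. The functor $\Gamma_W$ commutes with smooth pullbacks and with pushforwards by closed immersions.
\item[(S2)] Pullback to a vector bundle is fully faithful. Hence so is pullback along any $Y'\to Y$ which is an $\A^1$-homotopy equivalence over $Y$. In this case we say that $Y'$ \emph{contracts} onto $Y$.
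\item[(S3)] If $p\colon\Tot(L)\to Y$ is a line bundle and $W$ is the image of a section, then $\Gamma_Wp^*A\cong\un_W\ot p^*\Sigma^{-L}A$. Here $\Sigma^{-L}$ is the inverse Thom twist. The isomorphism is compatible with pullbacks and with tensoring by objects of $\SH(Y)$.
\end{itemize}
By definition $\EE^{a,b}_W(Y)=\Hom(\un_W,\Sigma^{a,b}\EE)=\Hom(\un,\Gamma_W\Sigma^{a,b}\EE)$.

\subsection{Construction of the groups}
Fix $(Y,L,w)$ and put $Z:=Z(w)$. For a finite set $I$, let $Y_I:=\Tot(L^{\oplus I})$. It has tautological sections $x_i$ of $L$, for $i\in I$, and a zero section $0\colon Y\to Y_I$. On $Y_I$ we put
$$
W_I:=Z\Big(w+\sum_{i\in I}x_i\Big),\qquad J_i:=\mathrm{cofib}\big(\un\to\un_{Z(x_i)}\big),\qquad J_I:=\bigotimes_{i\in I}J_i.
$$
Note that $J_i$ restricts to zero on $Z(x_i)$. For $A\in\SH(Y)$ we define
$$
\Phi^I_w(A)\ :=\ 0^*\,\Gamma_{W_I}(A\ot J_I)\ \in\ \SH(Y).
$$
This object is supported on $Z$, and $\Phi^\emptyset_w(A)=\Gamma_ZA$.

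An injection $I\hookrightarrow I'$ gives a closed immersion $e\colon Y_I\hookrightarrow Y_{I'}$ with $e^{-1}W_{I'}=W_I$, and a map
$$
e_*(A\ot J_I)\ =\ A\ot J_I\ot\bigotimes_{i\in I'-I}\un_{Z(x_i)}\ \longrightarrow\ A\ot J_{I'}.
$$
Applying $0^*\Gamma_{W_{I'}}$ and (S1), we get a map $\Phi^I_w(A)\to\Phi^{I'}_w(A)$. This makes $I\mapsto\Phi^I_w(A)$ a functor on finite sets and injections.

\begin{Lemma}\label{stable}
If $I\neq\emptyset$, the map $\Phi^I_w(A)\to\Phi^{I'}_w(A)$ is an isomorphism and does not depend on the injection $I\hookrightarrow I'$.
\end{Lemma}

\begin{proof}
For the first claim we may take $I'=I\sqcup\{*\}$. The fibre of the map is $0^*\Gamma_{W_{I'}}(A\ot J_I)$. Now $W_{I'}$ is the image of a section of the line bundle $Y_{I'}\to Y_I$, and $A\ot J_I$ is pulled back from $Y_I$. By (S3) the fibre is
\begin{align}\label{fibre}
\un_Z\ot\Sigma^{-L}A\ot0^*J_I.
\end{align}
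This vanishes when $I\neq\emptyset$.

Let $\pi$ be a permutation of a nonempty set $I$, and extend it to $I\sqcup\{*\}$ by fixing $*$. The extension does not change the isomorphism $\Phi^{\{*\}}_w(A)\to\Phi^{I\sqcup\{*\}}_w(A)$, so it acts trivially on the target. Hence $\pi$ acts trivially on $\Phi^I_w(A)$. Two injections into $I'$ differ by a permutation of $I'$, which proves the second claim.
\end{proof}

So the objects $\Phi^I_w(A)$ with $I\neq\emptyset$ are canonically identified, and we denote them by $\Phi_w(A)$. Write $W:=Z(w+x)\subset\Tot(L)$. The case $I=\emptyset$ of \eqref{fibre} gives an exact triangle
\begin{align}\label{triangle}
\un_Z\ot\Sigma^{-L}A\ \cong\ 0^*\Gamma_WA\ \longrightarrow\ \Gamma_ZA\ \xrightarrow{\ \kappa\ }\ \Phi_w(A),
\end{align}
whose first map is restriction to the zero section. We define
$$
\EE^{a,b}_X(Y,w)\ :=\ \Hom\big(\un_X,\Phi_w(\Sigma^{a,b}\EE)\big).
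$$
For $X\subset Z$ we get $\kappa\colon\EE_X(Y)\to\EE_X(Y,w)$.

For $g\colon Y'\to Y$, (S1) gives maps $g^*\Phi_w(A)\to\Phi_{g^*w}(g^*A)$, and hence pullbacks on these groups. The maps are isomorphisms when $g$ is smooth. So by (S2) the groups are invariant under pullback to $Y\times\A^1$.

\begin{Lemma}\label{vanish}
Suppose that $L$ is pulled back from a line bundle $L_S$ on a stack $S$, and that the morphism $Y\to\Tot(L_S)$ defined by $w$ is smooth. Then $\Phi_w(\EE)=0$.
\end{Lemma}

\begin{proof}
By smooth pullback we may assume that $Y=\Tot(L_S)$ and $w$ is tautological. Then $Y_{\{1\}}=\Tot(L_S\oplus L_S)$ has coordinates $(w,x)$. The projection to the coordinate $x$ is a line bundle, $W$ is the image of a section of it, and $\EE\ot J_1$ is pulled back along it. By (S3) we get $\Gamma_W(\EE\ot J_1)\cong\un_W\ot\Sigma^{-L}\EE\ot J_1$. This restricts to zero on $Z(x)$.
\end{proof}

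We will combine this with the following consequence of (S1):
\begin{align}\label{automatic}
\Phi_w(\EE)|_{Y-X}=0\quad\Longrightarrow\quad\EE_X(Y,w)\xrightarrow{\ \sim\ }\EE_Y(Y,w).
\end{align}

\subsection{Construction of the product}
Let $w=w_1+w_2$ and $I=I_1\sqcup I_2$, with projections $q_k\colon Y_I\to Y_{I_k}$. Define $W_{I_k}$ using $w_k$ and $W_I$ using $w$. Then $q_1^{-1}W_{I_1}\cap q_2^{-1}W_{I_2}\subset W_I$. So the source of the natural map
$$
q_1^*\Gamma_{W_{I_1}}(A_1\ot J_{I_1})\ot q_2^*\Gamma_{W_{I_2}}(A_2\ot J_{I_2})\ \longrightarrow\ A_1\ot A_2\ot J_I
$$
is supported on $W_I$, and the map factors uniquely through $\Gamma_{W_I}$ of the target. Restricting to the zero section, we obtain
\begin{align}\label{sheafproduct}
\Phi^{I_1}_{w_1}(A_1)\ot\Phi^{I_2}_{w_2}(A_2)\ \longrightarrow\ \Phi^{I_1\sqcup I_2}_{w_1+w_2}(A_1\ot A_2).
\end{align}
These maps are associative and symmetric, with unit $\Phi^\emptyset_0(\un)=\un$. They commute with pullbacks, with maps of $A_1,A_2$ and with injections of $I_1,I_2$. Indeed, before restriction to the zero section, each of these assertions compares two maps $C\to\Gamma_{W_I}B$ which have the same composition to $B$, with $C$ supported on $W_I$. Two such maps are equal by (S1).

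By Lemma \ref{stable}, we obtain associative and symmetric products
$$
\Phi_{w_1}(A_1)\ot\Phi_{w_2}(A_2)\ \longrightarrow\ \Phi_{w_1+w_2}(A_1\ot A_2).
$$
Since $\un_{X_1}\ot\un_{X_2}=\un_{X_1\cap X_2}$, they define \eqref{product}. Compatibility with the injections $\emptyset\hookrightarrow I_k$ says that
\begin{align}\label{kappamult}
\kappa(a_1)\cdot\kappa(a_2)\ =\ \kappa(a_1\cdot a_2)\qquad\text{for }a_k\in\EE_{Z(w_k)}(Y).
\end{align}
The case $w_1=0$, $I_1=\emptyset$ makes $\EE_X(Y,w)$ a module over $\EE(Y)$.

\begin{Rmk}
By \eqref{triangle}, $\Phi_w$ is a motivic form, up to shift and twist, of the monodromy-invariant vanishing cycles of \cite{BRTV,Pi}. The objects $J_i$ are suggested by the unit for additive convolution in the theory of exponential Hodge structures \cite{KS}.
\end{Rmk}

\subsection{The zero potential}
In this subsection $L=\cO_Y$.

\begin{Lemma}\label{rho}
There are maps $\rho\colon\Phi_0(A)\to A$ with $\rho\kappa=\id$ which are natural in $A$ and compatible with pullbacks and products.
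\end{Lemma}

\begin{proof}
Let $P:=\Phi_0(\un)\in\SH(\ZZ)$, with product $\mu\colon P\ot P\to P$. By \eqref{triangle} and (S3), the natural map $P\ot A\to\Phi_0(A)$ is an isomorphism on every stack. So it suffices to find $\rho\colon P\to\un$ over $\ZZ$ with $\rho\kappa=\id$ and $\rho\mu=\rho\ot\rho$.

Write $J=\mathrm{cofib}(\un\to\un_{\{0\}})$ on $\A^1$. By (S2), every map to $J$ from an object $C$ pulled back from $\ZZ$ is zero. Hence every map $C\ot\un_{\{0\}}\to J$ extends uniquely to $C\ot J\to J$. In particular the natural map
$$
\epsilon\ :\ P\ot\un_{\{0\}}=\Gamma_{\{0\}}J\ \longrightarrow\ J
$$
extends to $\gamma\colon P\ot J\to J$. At $1\in\A^1$ we have $J=\un[1]$, so there $\gamma$ gives a map $\rho\colon P\to\un$. Since $\epsilon\circ(\kappa\ot\id)$ is the canonical map $\un_{\{0\}}\to J$, its extension is $\id_J$. Thus $\rho\kappa=\id$.

For a finite set $I$ containing $1$, applying $\gamma$ to the factor $J_1$ gives a map $\gamma_1\colon\Phi^I_0(P)\to\Phi^I_0(\un)$. These maps commute with inclusions of such sets. The product $\mu$ is induced by $\epsilon\ot\epsilon$ on $\A^2$. Factoring the first $\epsilon$ through $\gamma$, we see that $\mu$ is the composition
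$$
P\ot P\ =\ \Phi^{\{2\}}_0(P)\ \longrightarrow\ \Phi^{\{1,2\}}_0(P)\ \xrightarrow{\ \gamma_1\ }\ \Phi^{\{1,2\}}_0(\un).
$$
By Lemma \ref{stable}, the first arrow is also induced by the injection $2\mapsto1$. So $\mu$ is identified with $\gamma_1\colon\Phi^{\{1\}}_0(P)\to\Phi^{\{1\}}_0(\un)$. In other words, $\epsilon\circ(\mu\ot\id)=\gamma\circ(\id\ot\epsilon)$. Uniqueness of extensions gives $\gamma\circ(\mu\ot\id)=\gamma\circ(\id\ot\gamma)$. At $1\in\A^1$ this reads $\rho\mu=\rho\ot\rho$.
\end{proof}

\section{Multiplicative property of localized Chern characters}\label{proof}

\subsection{Construction of localized classes}
Let $\tau$ be a reduced characteristic class. Working on connected components, we fix the ranks $m,n$ of $E_+,E_-$ and put $B:=BGL_m\times BGL_n$. All universal stacks below are of finite type over $\ZZ$.

If $\EE(Y)\to\EE(Y-X)$ is surjective in all bidegrees, the long exact sequence of (S1) gives
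\begin{align}\label{forget}
\EE_X(Y)\ \xrightarrow{\ \sim\ }\ \ker\big(\EE(Y)\to\EE(Y-X)\big).
\end{align}
This applies, for instance, when $Y-X$ is empty or is a retract of $Y$.

\subsection*{Two-term complexes}
Let $\cH$ be the stack of homomorphisms $a\colon V_-\to V_+$, a vector bundle over $B$. Let $\cD\subset\cH$ be the closed locus where $a$ is not invertible. Its complement is empty if $m\neq n$. If $m=n$ it is $BGL_m$, and remembering $V_+$ is a retraction of $\cH$ onto it. Since $\tau$ is reduced, \eqref{forget} shows that $\tau(V)$ has a unique lift to $\EE_{\cD}(\cH)$. By pullback, each homomorphism $a$ on $Y$ which is invertible off $X$ acquires a class
$$
\tau_X(a)\ \in\ \EE_X(Y).
$$

\subsection*{The universal matrix factorization}
Let $\cM$ be the stack of triples $(L,w,E_\bullet)$ of the given ranks. It is the quotient of the affine scheme
$$
\{(d_-,d_+,w)\ :\ d_-d_+=w\cdot1_m,\ \ d_+d_-=w\cdot1_n\}
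$$
by $GL_m\times GL_n\times\Gm$. Let $\cX\subset Z(w)$ be the closed locus where the fibre of $E_\bullet$ is not exact. Put $S:=B\times B\Gm$, with universal line bundle $L_S$.

\begin{Lemma}\label{smooth}
The morphism $\cM-\cX\to\Tot(L_S)$ defined by $w$ is smooth.
\end{Lemma}

\begin{proof}
Let $(d_-,d_+,w)$ be a point of the affine scheme with values in a local ring $R$, whose closed point lies outside $\cX$. After changing bases, $d_-=1_r\oplus d'_-$ where $d'_-$ vanishes at the closed point. The equations force $d_+=w1_r\oplus d'_+$. If $w$ is a unit, the primed blocks are empty. Otherwise the closed fibre is exact, so $d'_+$ is invertible. In both cases there are invertible matrices $g,h$ with
\begin{align}\label{normal}
d_-=g\,(1_r\oplus w1_s)\,h^{-1},\qquad d_+=h\,(w1_r\oplus1_s)\,g^{-1}.
\end{align}
Let $R'\to R$ be a surjection of local rings and $w'\in R'$ be a lift of $w$. Lifting $g$ and $h$, the same formulas give a lift of our point with potential $w'$. This verifies the lifting criterion for smoothness.
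\end{proof}

By Lemma \ref{vanish} and \eqref{automatic}, we obtain $\EE_{\cX}(\cM,w)\cong\EE_{\cM}(\cM,w)$. The map $d_-$ is invertible off $Z=Z(w)$. We let
$$
\btau^{\cM}_{\cX}\ \in\ \EE_{\cX}(\cM,w)
$$
be the unique lift of $\kappa(\tau_Z(d_-))$.

A matrix factorization $E_\bullet$ on $Y$ strictly exact off $X$ is classified by a morphism $f\colon Y\to\cM$ with $f^{-1}\cX\subset X$ as sets. We define $\btau^Y_X(E_\bullet)$ to be the image of $f^*\btau^{\cM}_{\cX}$ in $\EE_X(Y,w)$. This assignment is natural, and
\begin{align}\label{onZ}
\btau^Y_{Z(w)}(E_\bullet)\ =\ \kappa\big(\tau_{Z(w)}(d_-)\big).
\end{align}
Since $\rho\kappa=\id$, we have $\rho\,\btau^Y_Y(E_\bullet)=\tau(E_+,E_-)$ for $2$-periodic complexes.

\subsection{Uniqueness and additivity}
Let $\iota\colon B\to\cM$ classify the $2$-periodic complex with zero differentials. A natural assignment is determined by its values in $\EE_{\cX}(\cM,w)=\EE_{\cM}(\cM,w)$. So the next lemma completes the proof of Theorem \ref{general}(1).

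\begin{Lemma}\label{unique}
The map $\rho\,\iota^*\colon\EE_{\cM}(\cM,w)\to\EE(B)$ is injective.
\end{Lemma}

\begin{proof}
Let $T:=\Tot(L)$ over $\cM$ and $W=Z(w+x)\subset T$. By (S3), the map
$$
\Hom(\un,\Gamma_W\EE)\ \longrightarrow\ \Hom(\un,0^*\Gamma_W\EE)
$$
is the restriction from $W\cong\cM$ to $Z$ of cohomology with coefficients in $\Sigma^{-L}\EE$. The scaling $(d_\pm,w)\mapsto(\lambda d_\pm,\lambda^2w)$ contracts both $\cM$ and $Z$ onto $S$. So this map is bijective in all bidegrees, and \eqref{triangle} gives a long exact sequence
$$
\cdots\longrightarrow\EE_W(T)\xrightarrow{\ 0^*\ }\EE_Z(\cM)\xrightarrow{\ \kappa\ }\EE_{\cM}(\cM,w)\longrightarrow\cdots.
$$
The section $w+x$ identifies $T-W$ with the stack of matrix factorizations with trivialized $L$, which contracts onto $B$. Hence the restriction $\EE(T)\to\EE(T-W)$ is the split surjection $\iota^*\colon\EE(\cM)\to\EE(B)$. By \eqref{forget}, $\EE_W(T)$ is identified with $\ker\iota^*\subset\EE(\cM)$.

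Next, $\cM-Z$ is empty or is the retract $BGL_m$, so $\EE_Z(\cM)$ is also a subgroup of $\EE(\cM)$. The map $0^*$ is the inclusion of the first subgroup into the second. Therefore $\kappa$ induces an isomorphism
$$
\EE_Z(\cM)/\ker\iota^*\ \cong\ \EE_{\cM}(\cM,w).
$$
The lemma follows because $\rho\,\iota^*\kappa=\iota^*$.
\end{proof}

\subsection*{Proof of Theorem \ref{general}(2)}
Let $0\to E'_\bullet\to E_\bullet\to E''_\bullet\to0$ be exact. On $Y\times\A^1$, push this extension out along multiplication by the coordinate $\lambda$ on $E'_\bullet$. The result is strictly exact off $X\times\A^1$, by the long exact sequences of its fibres. It restricts to $E_\bullet$ at $\lambda=1$ and to $E'_\bullet\oplus E''_\bullet$ at $\lambda=0$. By homotopy invariance we may assume that the sequence splits.

By naturality we may work on the stack $\cP$ of pairs $(E'_\bullet,E''_\bullet)$ with a common $(L,w)$, and take for $X$ the union of the two loci $\cX$. By Lemma \ref{smooth}, Lemma \ref{vanish} applies to $\cP-X$. So by \eqref{automatic} and \eqref{onZ} it suffices to show that
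$$
\tau_Z(d'_-\oplus d''_-)\ =\ \tau_Z(d'_-)+\tau_Z(d''_-)\ \in\ \EE_Z(\cP).
$$
The open substack $\cP-Z$ is empty or is the retract classifying $(E'_+,E''_+)$. By \eqref{forget} we may forget the supports, and then the identity is the hypothesis on $\tau$. \qed

\subsection{Proof of the multiplicative property (Theorem \ref{general}(3))}
Let $\cM_i$ be the stack $\cM$ for the ranks $(m_i,n_i)$ of $E^i_\bullet$, and let
$$
\cN\ :=\ \cM_1\times_{B\Gm}\cM_2.
$$
It classifies a line bundle $L$, two sections $w_1,w_2$ and matrix factorizations $E^i_\bullet$ of $w_i$. Let $\cX_i\subset\cN$ be the preimage of the locus $\cX\subset\cM_i$. Put $w:=w_1+w_2$ and $Z:=Z(w)$.

\begin{Lemma}\label{support}
The map $\EE_{\cX_1\cap\cX_2}(\cN,w)\to\EE_{\cN}(\cN,w)$ is bijective.
\end{Lemma}

\begin{proof}
Let $T_2$ be the total space of $L$ over $\cM_2$. By Lemma \ref{smooth} and base change, the morphism $\cN-\cX_1\to T_2$ defined by $w_1$ is smooth. The morphism defined by $w$ differs from it by an automorphism of $T_2$, namely translation by $w_2$. So it is smooth too, and $\Phi_w(\EE)$ vanishes on $\cN-\cX_1$ by Lemma \ref{vanish}. By symmetry it vanishes on $\cN-\cX_2$. Now apply \eqref{automatic}.
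\end{proof}

\begin{Lemma}\label{inject}
The map $\EE_Z(\cN)\to\EE(\cN)$ is injective.
\end{Lemma}

\begin{proof}
Put $U:=\cN-Z$. By \eqref{forget} it suffices to extend each class $u\in\EE(U)$ to $\cN$. Let $\cD_i\subset\cN$ be the closed locus where $d^i_-$ is not invertible.

If the open substack $U-(\cD_1\cup\cD_2)$ is nonempty, then $(E^1_+,E^2_+,w_1/w)$ identifies it with $BGL_{m_1}\times BGL_{m_2}\times\A^1$. By (S2) every class on it comes from $BGL_{m_1}\times BGL_{m_2}$, and so extends to $\cN$. We may therefore assume that $u$ comes from a class supported on $(\cD_1\cup\cD_2)\cap U$.

The section $w_i$ vanishes at every point of $\cD_i$. Hence $\cD_1\cap U$ and $\cD_2\cap U$ are disjoint, and by symmetry it suffices to prove that
$$
\EE_{\cD_1}(\cN)\ \longrightarrow\ \EE_{\cD_1\cap U}(U)
$$
is surjective. Put $U_2:=\cN-Z(w_2)$. Then $\cD_1\cap U=\cD_1\cap U_2$ as sets. By Zariski excision through $U\cap U_2$, the target is $\EE_{\cD_1\cap U_2}(U_2)$. We may assume that $U_2$ is nonempty.

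Consider the morphism
$$
\pi\ =\ (d^1_-,E^2_+)\ :\ \cN\ \longrightarrow\ \cH\times BGL_{m_2},
$$
where $\cH$ is taken for the ranks $(m_1,n_1)$. We have $\cD_1=\pi^{-1}(\cD\times BGL_{m_2})$. On $U_2$ the section $w_2$ trivializes $L$, and $E^2_\bullet$ is determined by $E^2_+$. So the fibres of $\pi|_{U_2}$ parametrize the pairs $(d^1_+,w_1)$. The scaling $(d^1_+,w_1)\mapsto(\lambda d^1_+,\lambda w_1)$ contracts $U_2$ onto $\cH\times BGL_{m_2}$. By (S2), every class in $\EE_{\cD_1\cap U_2}(U_2)$ is pulled back from a class supported on $\cD\times BGL_{m_2}$. Pulling the latter back by $\pi$ gives the required extension.
\end{proof}

\subsection*{Proof of Theorem \ref{general}(3)}
By naturality we may assume that $Y=\cN$ and $X_i=\cX_i$. By Lemma \ref{support} it suffices to prove the identity in $\EE_{\cN}(\cN,w)$. By \eqref{onZ} and \eqref{kappamult}, the difference of its two sides is $\kappa(\delta)$, where
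$$
\delta\ :=\ \tau_Z(d_-)-\sum\nolimits_k(\alpha_k)_{Z(w_1)}(d^1_-)\cdot(\beta_k)_{Z(w_2)}(d^2_-)\ \in\ \EE_Z(\cN)
$$
and $d_-$ is the differential of $E_\bullet:=E^1_\bullet\ot E^2_\bullet$. The image of $\delta$ in $\EE(\cN)$ is
$$
\bar\delta\ =\ \tau(E_+,E_-)-\sum\nolimits_k\alpha_k(E^1_+,E^1_-)\cdot\beta_k(E^2_+,E^2_-).
$$
Let $T:=\Tot(L)$ over $\cN$ and $W=Z(w+x)\subset T$. On $T-W$ the line bundle $L$ is trivial, so $(E_+,E_-)$ is the ordinary tensor product of graded bundles there. By hypothesis $\bar\delta$ pulls back to zero on $T-W$. Hence its pullback to $T$ lifts to some $\tilde\delta\in\EE_W(T)$.

Both $0^*\tilde\delta$ and $\delta$ lie in $\EE_Z(\cN)$ and map to $\bar\delta$. By Lemma \ref{inject} they are equal. Finally $\kappa(0^*\tilde\delta)=0$ by \eqref{triangle}. This proves Theorem \ref{general}, and with it Theorem \ref{main} and Corollary \ref{integral}. \qed

\section{Comparison with the Polishchuk--Vaintrob class}\label{chow}

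From now on $L$ is trivial, stacks are as in Theorem \ref{comparison}, and Chow groups are rational.

Chow groups are motivic Borel--Moore homology groups \cite{Kh}. (We may pass to the perfect closure of the field, which does not change rational Chow groups.) So a motivic cohomology class of $Y$ with supports in $X$ acts by cap product $A_*(Y')\to A_*(Y'\times_YX)$ for all $Y'\to Y$. This action commutes with proper pushforward and takes products to compositions. If $a$ is a nonzero section of a line bundle $N$ on a variety $V$, the localized class $c_1(N,a)$ sends $[V]$ to $[\mathrm{div}\,a]$.

We use the following properties of $\ch^Y_X$ from \cite[Propositions 2.2 and 2.3]{PV}; see \cite[Section 1]{Oh} for DM stacks and arbitrary fields. It is a bivariant class, compatible with pullback and with enlarging $X$, and additive in short exact sequences. It equals $\ch(E_+)-\ch(E_-)$ when $X=Y$, and agrees with the class of \cite{BFM} on bounded complexes. For $a$ as above and a line bundle $N'$, it satisfies
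\begin{align}\label{line}
\ch^V_{Z(a)}\big(N'\ot N^{-1}\xrightarrow{a}N'\big)\cap[V]\ =\ \ch(N')\,\td(N)^{-1}\cap[\mathrm{div}\,a].
\end{align}

\begin{Lemma}\label{twoterm}
Let $E_\bullet$ be a $2$-periodic complex such that $d_+=0$ and $d_-$ is invertible off $X$. Then $\rho\,\bch^Y_X(E_\bullet)=\ch_X(d_-)$. For a homomorphism $a\colon N'\ot N^{-1}\to N'$ of line bundles, we have
$$
\ch_{Z(a)}(a)\ =\ \ch(N')\,\td(N)^{-1}\,c_1(N,a).
$$
\end{Lemma}

\begin{proof}
Both identities are pulled back from $\cH$, where we may forget the supports by \eqref{forget}. Then the first is the normalization in Theorem \ref{main}. The second is the formula $1-e^{-c_1(N)}=\td(N)^{-1}c_1(N)$.
\end{proof}

\subsection*{Proof of Theorem \ref{comparison}(1)}
Both operators commute with pullback of $E_\bullet$ and with proper pushforward. So it suffices to compare their values on $[Y]$ when $Y$ is an integral scheme, and we may replace $Y$ by a proper birational modification. If $X=Y$, both values are $(\ch(E_+)-\ch(E_-))\cap[Y]$. Assume that $X\neq Y$.

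On $Y-X$ the kernels of $d_\pm$ are subbundles. Replace $Y$ by the closure of $Y-X$ in the corresponding product of Grassmann bundles. Then the kernels extend to subbundles $K_\pm\subset E_\pm$. We have $d_\pm(K_\pm)=0$ and $d_\pm(E_\pm)\subset K_\mp$, since these hold generically. The induced maps $a_\pm\colon E_\pm/K_\pm\to K_\mp$ are invertible off $X$.

On $Y\times\A^1$, let $\widetilde E_\pm$ be the pushout of the extension $K_\pm\to E_\pm\to E_\pm/K_\pm$ along $\lambda\colon K_\pm\to K_\pm$. The maps
$$
\widetilde E_\pm\ \longrightarrow\ E_\pm/K_\pm\ \xrightarrow{\ a_\pm\ }\ K_\mp\ \longrightarrow\ \widetilde E_\mp
$$
form a $2$-periodic complex strictly exact off $X\times\A^1$. It is $E_\bullet$ at $\lambda=1$. At $\lambda=0$ it is the direct sum of the two-term complexes $a_+$ and $a_-$. Both operators are independent of $\lambda$: ours by (S2), and $\ch^Y_X$ because it commutes with the Gysin maps $\lambda^!$. Both are additive. Both change sign under a shift, since the cone of the identity is strictly exact everywhere. So we may assume that $d_+=0$.

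After a further modification, $E_-$ and $E_+$ have complete flags which correspond under $d_-$ at the generic point. Then $d_-$ preserves the flags everywhere. The product of its graded pieces is $\det d_-$, so each piece is invertible off $X$. By additivity we may assume that $E_\pm$ are line bundles. Now the claim follows from Lemma \ref{twoterm} and \eqref{line}. \qed

\subsection*{Proof of Theorem \ref{comparison}(2)}
Let $i\colon Z\hookrightarrow Y$ be the immersion and $\EE=H\QQ$. We omit bidegrees. We first compute $\rho(\kappa(a)\cdot b)$ for $a\in\EE_Z(Y)$ and $b\in\EE_X(Y,-w)$.

Regard $a$ as a map $\un_Z\to\EE$. Then $\kappa(a)=\Phi_w(a)\circ u$, where $u$ is the map $\kappa\colon\un_Z=\Gamma_Z\un_Z\to\Phi_w(\un_Z)$. Since the product and $\rho$ are natural in the coefficients, $\rho(\kappa(a)\cdot b)$ is the composition
$$
\un_X\ \xrightarrow{\ \rho(u\cdot b)\ }\ \un_Z\ot\EE\ \xrightarrow{\ a\ot\id\ }\ \EE\ot\EE\ \longrightarrow\ \EE.
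$$
The first arrow has target $i_*i^*\EE$, so it is determined by its pullback to $Z$. On $Z$ the potential vanishes and $u$ becomes the unit. Hence that pullback is $\rho(i^*b)\in\EE_X(Z)$. So $\rho(\kappa(a)\cdot b)$ is the bivariant product of $\rho(i^*b)$ and $a$, and
$$
\rho(\kappa(a)\cdot b)\cap-\ =\ \rho(i^*b)\cap(a\cap-).
$$

Now take $a=\ch_Z(d^1_-)$ and $b=\bch^Y_X(E^2_\bullet)$. By \eqref{onZ} and Theorem \ref{main}, we have $\kappa(a)\cdot b=\bch^Y_X(E^1_\bullet\ot E^2_\bullet)$. Part (1) and Lemma \ref{twoterm} identify the three cap products with the three classes in the statement. \qed

\medskip
The following examples show that the new target and the strictness hypothesis are both needed.

\begin{example}\label{ex:xy}
Let $Y=\A^2$ and $w=xy$. Let $E^1_\bullet$ and $E^2_\bullet$ have $(d_-,d_+)=(x,y)$ and $(y,-x)$. They are matrix factorizations of $w$ and $-w$, strictly exact off the origin. Their tensor product is the Koszul complex of $(x,y)$, made $2$-periodic. So the left-hand side of \eqref{OhFormula}, with $X_1=X_2=\{0\}$, sends $[Y]$ to the class of the origin. But $E^2_\bullet|_{\{0\}}$ has Chern character zero, so the right-hand side vanishes however $\ch^Y_{X_1}(E^1_\bullet)$ is defined.
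\end{example}

\begin{example}
Blow up a point of $\mathbb{P}^1\times\{0\}$ in $\mathbb{P}^1\times\A^1$, and let $Y=C_1\cup C_2$ be the fibre over $0$. The maps $\cO(-C_1)\to\cO\to\cO(C_2)\cong\cO(-C_1)$ restrict to a $2$-periodic complex on $Y$. It is exact as a complex of sheaves, but not strictly exact at the node. Its two terms have different degrees on $C_2$. So $\ch(E_+)-\ch(E_-)$ is nonzero and cannot be localized to the support of the cohomology, which is empty.
\end{example}

\section{Functoriality of cosection-localized intersection homomorphisms}\label{app}

Let $p\colon F\to M$ be a vector bundle with a cosection $\sigma$, and let $t$ be the tautological section of $p^*F$. The odd operator $\sigma\wedge+\iota_t$ on $\Lambda^\bullet p^*F^*$ has square $w_\sigma$. So it defines a matrix factorization $\{\sigma,t\}$ of $w_\sigma$ on the whole of $F$. Its fibre is contractible wherever $\sigma$ or $t$ is nonzero. Hence it is strictly exact off $Z(\sigma)\subset M\subset F$, and we define
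$$
e(F,\sigma)\ :=\ \td(p^*F)\cdot\bch^F_{Z(\sigma)}(\{\sigma,t\})\ \in\ H_{Z(\sigma)}(F,w_\sigma).
$$

\subsection*{Proof of Theorem \ref{cosection}}
Kim--Oh \cite[Theorem 1.1]{KO} proved that
$$
0^!_{F,\sigma}\ =\ \td(F|_{Z(\sigma)})\cdot\ch^{Z(w_\sigma)}_{Z(\sigma)}\big(\{\sigma,t\}|_{Z(w_\sigma)}\big).
$$
By Theorem \ref{comparison}(1), this is the cap product with $\rho\big(e(F,\sigma)|_{Z(w_\sigma)}\big)$.

For $F=F_1\oplus F_2$ we have $\{\sigma,t\}\cong pr_1^*\{\sigma_1,t_1\}\ot pr_2^*\{\sigma_2,t_2\}$. The supports $pr_1^{-1}Z(\sigma_1)$ and $pr_2^{-1}Z(\sigma_2)$ of the factors intersect in $Z(\sigma)$. Theorem \ref{main} and the multiplicativity of Todd classes give
$$
e(F,\sigma)\ =\ pr_1^*e(F_1,\sigma_1)\cdot pr_2^*e(F_2,\sigma_2).
$$
On $Z(w_{\sigma_1})\times_MZ(w_{\sigma_2})$ both potentials vanish. There $\rho$ preserves this product by Lemma \ref{rho}, so the product acts as $0^!_{F_1,\sigma_1}\circ0^!_{F_2,\sigma_2}$. \qed

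\end{document}
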